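\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Lsuf}{\mathsf{L}_{\mathsf{suf}}}
\newcommand{\Linf}{\mathsf{L}_{\mathsf{inf}}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\suf}{\mathsf{suf}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\cnt}{\mathrm{cnt}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathbb{N}}
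\newcommand{\Z}{\mathbb{Z}}

\title{Interpolant Existence in Ordered Logics:\\
Undecidability and the Three-Variable Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fluted and the forward fragments of first-order logic are decidable, but
they lack the Craig Interpolation Property. We study the problem of recognising
those entailments that do have an interpolant.

We first show that this problem is undecidable, already for fluted sentences
with four variables. We then show that the threshold is exact. In both
fragments the problem is \textsc{coN3ExpTime}-complete for three variables and
\textsc{coN2ExpTime}-complete for two.

The last lower bound also applies to the full two-variable fragment, where it
matches the upper bound of Jung and Wolter.
\end{abstract}

\section{Introduction}

A logic has the \emph{Craig Interpolation Property} (CIP) if each of its valid
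entailments $\varphi\models\psi$ has an \emph{interpolant}: a formula $\chi$ of
the logic, over the symbols common to $\varphi$ and $\psi$, with
$\varphi\models\chi\models\psi$. Several decidable fragments of first-order
logic ($\FO$) lack CIP. For them one can still hope to solve the
\emph{interpolant existence problem}, which asks whether a given pair
$\varphi,\psi$ has an interpolant.

Jung and Wolter~\cite{JW} proved this problem decidable for the guarded fragment
and for the two-variable fragment $\FO^2$. For $\FO^2$ they showed that it is
\textsc{2ExpTime}-hard and in \textsc{coN2ExpTime}, and they left the exact
complexity open; see also~\cite{KWZ}. Wolter and Zakharyaschev~\cite{WZ} found
the first decidable fragments for which the problem is undecidable. Their
examples have two built-in equivalence relations.

This paper concerns two \emph{ordered logics}. Variables are quantified in the
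order $x_1,x_2,\ldots$, and the arguments of an atom in the scope of $x_n$ form
a suffix of $x_1,\ldots,x_n$ in the \emph{fluted fragment} $\Lsuf$, or an infix
in the \emph{forward fragment} $\Linf$. Both logics are decidable and have the
finite model property~\cite{PST,Bed}. Purdy~\cite{Purdy} claimed that $\Lsuf$ has
CIP. Bednarczyk and Jaakkola~\cite[Thm.~9]{BJ} showed that CIP fails for both
logics, and they proposed interpolant existence as a direction for further
work. The following pair of sentences illustrates the failure.
\begin{enumerate}
\item There is a club whose members all admire all its members:
\[
\exists x_1\,C(x_1)\ \land\
\forall x_1\forall x_2\,\bigl(C(x_1)\land C(x_2)\to\mathrm{admires}(x_1,x_2)\bigr).
\]
\item Admiration always crosses the line between artists and non-artists:
\[
\forall x_1\forall x_2\,\bigl(\mathrm{admires}(x_1,x_2)\to
(A(x_1)\leftrightarrow\neg A(x_2))\bigr).
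\]
\end{enumerate}
The first sentence implies that someone admires themselves, and the second
forbids it. Yet each has a model in which everybody admires somebody and fails
to admire somebody. No forward sentence about admiration alone distinguishes
two such models.

Later work found further obstacles. Ten Cate and Comer~\cite{tCC} showed, under
natural closure and effectiveness assumptions, that no decidable extension of
$\Lsuf$ has CIP. Ding~\cite{Ding} refuted Beth definability and the
\L o\'s--Tarski theorem for $\Lsuf$. That paper also surveys recent results of
Yin, including a weakened interpolation theorem for $\Lsuf$. To our knowledge,
the decidability of interpolant existence has remained open for both logics.

\subsection{Our results}

We determine the complexity of interpolant existence for every number $k\ge2$
of variables. As in~\cite[Thm.~9]{BJ}, the bound applies to the input sentences,
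and the interpolant may use any number of variables.

\begin{theorem}\label{thm:main}
Let $\mathsf L\in\{\Lsuf,\Linf\}$. Interpolant existence for $k$-variable
sentences of $\mathsf L$ is
\begin{enumerate}
\item \textsc{coN2ExpTime}-complete for $k=2$,
\item \textsc{coN3ExpTime}-complete for $k=3$, and
\item $\Sigma^0_1$-complete, hence undecidable, for every $k\ge4$ and for
$\mathsf L$ itself.
\end{enumerate}
\end{theorem}

Thus the failure of CIP found in~\cite{BJ} cannot even be detected by an
algorithm. In contrast to~\cite{WZ}, this happens in a logic that has the finite
model property and no built-in relations, not even equality. We also settle the
question left by Jung and Wolter.

\begin{theorem}\label{thm:fo2}
Interpolant existence for $\FO^2$ is \textsc{coN2ExpTime}-complete.
\end{theorem}

Undecidability is proved in Section~\ref{sec:undec}, the upper bounds in
Section~\ref{sec:upper}, and the lower bounds in Sections~\ref{sec:two}
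and~\ref{sec:three}. We borrow two ideas from~\cite{AJMOW,JW}. One is to describe
a bisimulation class by a \emph{mosaic}, the set of types realised in it. The
other is to use a cycle in one model to force a class of the other model to
contain all values of a counter. Duplicating elements to make room for
witnesses is standard for fluted logic; see~\cite{PST}.

\section{Preliminaries}

Signatures are finite and consist of relation symbols of positive arity.
Equality is available only in $\FO^2$. We write $\sig(\varphi)$ for the set of
symbols in $\varphi$, and $\bar x_{1\ldots j}$ for $x_1,\ldots,x_j$.

\medskip\noindent\textbf{Logics.}
The sets $\Lsuf(n)$, for $n\in\N$, are the least sets such that
\begin{itemize}
\item $\Lsuf(n)$ contains $\top$, $\bot$ and the atoms whose arguments form a
suffix of $\bar x_{1\ldots n}$;
\item $\Lsuf(n)$ is closed under Boolean connectives;
\item $\theta\in\Lsuf(n{+}1)$ implies
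$\exists x_{n+1}\theta,\ \forall x_{n+1}\theta\in\Lsuf(n)$.
\end{itemize}
To define $\Linf(n)$, replace suffixes by infixes and add the rule
$\Linf(n)\subseteq\Linf(n{+}1)$. Each logic $\mathsf L$ consists of the sentences
in $\mathsf L(0)$, and $\mathsf L^k$ consists of those that use only
$x_1,\ldots,x_k$. Every $\Linf$-sentence is equivalent to an $\Lsuf$-sentence
over the same signature~\cite[Thm.~4]{BJ}. It therefore does not matter in which
of the two logics we look for interpolants.

\medskip\noindent\textbf{Types and colours.}
A \emph{$j$-type} over a signature assigns a truth value to every atom whose
arguments form an infix of $\bar x_{1\ldots j}$. The type of a tuple $\bar a$ is
$\tp(\bar a)$. A $j$-type $\tau$ induces $(j{-}1)$-types $\pre(\tau)$ and
$\suf(\tau)$ on its first and last $j-1$ variables. Suppose that all arities are
at most $k$, and that types are assigned to all tuples of length at most $k$
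over a set, compatibly with $\pre$ and $\suf$. Then there is a structure that
realises these types: decide $R(\bar a)$ by the type assigned to $\bar a$.

For a fixed signature $\sigma$, the \emph{colour} $\col(\tau)$ is the restriction
of $\tau$ to the $\sigma$-atoms whose arguments form a suffix of
$\bar x_{1\ldots j}$. The colour of a tuple is the colour of its type.

\medskip\noindent\textbf{Bisimulations.}
A \emph{$\sigma$-bisimulation} between $\A$ and $\B$ is a non-empty relation
between equally long tuples of $\A$ and $\B$ such that, whenever $\bar a$ is
related to $\bar b$,
\begin{itemize}
\item $\bar a$ and $\bar b$ have the same colour, and their suffixes of each
length, including $0$, are related;
\item for every $c\in A$ there is $d\in B$ with $\bar ac$ related to $\bar bd$,
and conversely.
\end{itemize}
This is the $\Lsuf[\sigma]$-bisimulation of~\cite{BJ}, closed under suffixes. We
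write $\bar a\sim\bar b$ if some $\sigma$-bisimulation relates the two tuples,
which may also lie in the same structure. This is an equivalence relation. If
$\A$ and $\B$ are bisimilar, then every tuple of either one is equivalent to a
tuple of the other.

\medskip\noindent\textbf{Dominoes.}
A \emph{domino system} is a triple $(\Delta,H_1,H_2)$ with $\Delta$ finite and
$H_1,H_2\subseteq\Delta^2$. Put $e_0=(0,0)$, $e_1=(1,0)$ and $e_2=(0,1)$. A
\emph{tiling} of $\N^2$, of a finite square, or of a torus $\Z_\pi^2$ is a map
$g$ into $\Delta$ with $(g(c),g(c+e_r))\in H_r$ for $r=1,2$, wherever both values
are defined. Tileability of $\N^2$ is $\Pi^0_1$-complete~\cite{Berger}. We also
need the following variant of the usual encoding of
machines~\cite[Sec.~6.1]{BGG}; see Appendix~\ref{app}.

\begin{lemma}\label{lem:domino}
Fix a nondeterministic one-tape machine all of whose runs on an input $w$ halt
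within $T(|w|)\ge|w|+3$ steps. From $w$ one can compute in polynomial time a
domino system and a tile $d_0$ with the following properties. If $w$ is
accepted, then every torus $\Z_\pi^2$ with $\pi\ge2T(|w|)$ has a tiling with
$d_0$ at the origin. Otherwise $\N^2$ has no tiling with $d_0$ at the origin.
\end{lemma}

\section{Interpolant Existence}

For symmetry we consider entailments of the form $\varphi\models\neg\psi$. The
symbols of $\sigma:=\sig(\varphi)\cap\sig(\psi)$ are \emph{shared}, and all others
are \emph{private}. The sentences $\varphi$ and $\psi$ are \emph{jointly
consistent} if they have $\sigma$-bisimilar models.

\begin{lemma}[{\cite[Lemmas 3 and 6]{BJ}}]\label{lem:joint}
Sentences $\varphi,\psi\in\Linf$ are jointly consistent iff there is no
interpolant for $\varphi\models\neg\psi$.
\end{lemma}

The next two lemmas are routine, and are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:step}
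Let $k\ge2$ bound the arities in $\sigma$, and let
${\approx}\subseteq A^{k-1}\times B^{k-1}$ be non-empty. Suppose that whenever
$\bar a\approx\bar b$, for every $c\in A$ there is $d\in B$, and conversely, such
that $\bar ac$ and $\bar bd$ have the same colour and their suffixes of length
$k-1$ are $\approx$-related. Then $\A$ and $\B$ are $\sigma$-bisimilar.
\end{lemma}

An $\Linf^k$-sentence is in \emph{normal form} if it has the shape
\[
\forall\bar x_{1\ldots k}\,\eta_0\ \land\
\bigwedge_{i=1}^{s}\forall\bar x_{1\ldots k-1}\exists x_k\,\eta_i
\]
with all $\eta_i$ quantifier-free. We call $\eta_1,\ldots,\eta_s$ its
\emph{requirements}. A \emph{conservative extension} of $\varphi$ is a sentence
$\varphi'\models\varphi$, over $\sig(\varphi)$ and fresh symbols, such that every
model of $\varphi$ expands to a model of $\varphi'$.

\begin{lemma}\label{lem:nf}
Fix $k\ge2$. For $\varphi\in\Linf^k$ one can compute in polynomial time a
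conservative extension in normal form, and a conservative extension in
$\Lsuf^k$.
\end{lemma}

Passing to conservative extensions with disjoint fresh symbols does not change
the set of interpolants. Hence it suffices to prove Theorem~\ref{thm:main} for
$\Linf$. In the reductions below, axioms are universally closed, and variables
are sometimes renamed for readability. We list the shared symbols explicitly,
and add tautologies so that both sentences mention all of them.

\subsection{Disproving decidability for four variables}\label{sec:undec}

Fix a domino system $(\Delta,H_1,H_2)$. We construct $\varphi,\psi\in\Linf^4$
that are jointly consistent iff it tiles $\N^2$.

The idea is as follows. Elements stand for natural numbers. To describe a tiling
we need rules that compare three elements $w,x,y$ pairwise, which the forward
syntax forbids. We instead quantify over $w,x,y,w'$, and impose the rule unless a
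shared atom $D_4(w,x,y,w')$ claims that $w$ and $w'$ stand for different numbers.
A model can cheat by making this claim with $w=w'$. The claim is shared,
however, so it is repeated in the other model. There it lies on a path whose
elements pass along the number of the first one. Refuting the claim on that path
needs the same three-element rules, but only for the \emph{preceding} number. By
induction, neither model cheats.

\medskip\noindent\textbf{The sentences.}
The shared symbols are unary $O,Z$, binary $S$, and $V_2,V_3,V_4,D_3,D_4$, whose
subscripts are their arities. The private symbols are unary $P,R,U_2,U_3$, binary
$L$, the binary symbols in
\[
\mathcal G:=\{E,N_0,N_1,N_2,N_3\}\cup\{T_d\mid d\in\Delta\},
\]
and a binary $G^-$ for each $G\in\mathcal G$. Elements satisfying $P$ are
\emph{probes}, and those satisfying $R$ are \emph{real}.

In the intended models each element $x$ has a \emph{value} $h_0(x)\in\N$ and
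remembers three more numbers $h_1(x),h_2(x),h_3(x)$. Given a tiling $g$, the
intended meanings are as follows, with $G^-$ the converse of $G$.
\begin{equation}\label{eq:meaning}
\begin{array}{ll}
Z(x) & h_0(x)=0\\
E(x,y) & h_0(x)=h_0(y)\\
N_i(x,y) & h_i(y)=h_0(x)+1\\
U_i(x) & h_i(x)\ne h_0(x)\\
L(x,y) & h_{i+1}(y)=h_i(x)\text{ for }i=0,1,2\\
T_d(x,y) & g(h_0(x),h_0(y))=d\\
S(x,y) & V_2(x,y)\text{ and }h_0(x)=h_0(y)+1\\
D_j(\bar x_{1\ldots j})\quad & V_j(\bar x_{1\ldots j})\text{ and }h_0(x_1)\ne h_0(x_j)
\end{array}
\end{equation}
The predicates $V_j$ mark the paths along which claims are checked. The
three-element \emph{rules} are:
\begin{align}
&S(x,y)\land E(w,y)\to N_0(w,x),\tag{R1}\\
&N_0(w,x)\land N_0(w,y)\to E(x,y),\tag{R2}\\
&N_i(w,x)\land L(x,y)\to N_{i+1}(w,y)&&(i=0,1,2),\tag{R3}\\
&\neg\bigl(T_d(w,y)\land N_0(w,x)\land T_{d'}(x,y)\bigr)&&((d,d')\notin H_1),\tag{R4}\\
&\neg\bigl(T_d(w,x)\land N_0(x,y)\land T_{d'}(w,y)\bigr)&&((d,d')\notin H_2).\tag{R5}
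\end{align}
For a rule $\theta$, obtain $\theta^*$ by replacing the arguments $(w,x)$ by
$(x_1,x_2)$, the arguments $(x,y)$ by $(x_2,x_3)$, and each atom $G(w,y)$ by
$G^-(x_3,x_4)$. Let $\Theta\in\Linf^4$ be the conjunction of the following axioms,
for all applicable indices, all $G\in\mathcal G$ and all rules $\theta$.
\begin{align}
&P(x)\to R(x),\qquad V_2(x,y)\lor S(x,y)\to R(y),\tag{A1}\\
&P(x_1)\land R(x_2)\land\dots\land R(x_j)\to V_j(\bar x_{1\ldots j}),\tag{A2}\\
&\neg P(x_1)\land V_j(\bar x_{1\ldots j})\to R(x_j)\land L(x_{j-1},x_j),\tag{A3}\\
&\neg P(x_1)\land D_j(\bar x_{1\ldots j})\to
  U_{j-1}(x_j)\land\neg(Z(x_1)\land Z(x_j)),\tag{A4}\\
&\exists x\,(P(x)\land Z(x)),\qquad P(x)\to\exists y\,(P(y)\land N_0(x,y)),\tag{A5}\\
&Z(x)\land Z(y)\to E(x,y),\qquad P(x)\land P(y)\land N_0^-(x,y)\to S(x,y),\tag{A6}\\
&U_i(y)\to\neg(N_0(x,y)\land N_i(x,y)),\qquad
  \textstyle\bigvee_{d\in\Delta}T_d(x,y),\tag{A7}\\
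&P(x_1)\land R(x_2)\land P(x_3)\land\neg D_3(\bar x_{1\ldots3})\to
  (G(x_1,x_2)\leftrightarrow G^-(x_2,x_3)),\tag{A8}\\
&P(x_1)\land R(x_2)\land R(x_3)\land P(x_4)\land\neg D_4(\bar x_{1\ldots4})\to
  \theta^*.\tag{A9}
\end{align}
We put
\[
\varphi:=\Theta\land\forall x\,(P(x)\to O(x)),\qquad
\psi:=\Theta\land\forall x\,(P(x)\to\neg O(x)),
\]
where $\psi$ uses its own copies of the private symbols.

\medskip\noindent\textbf{Without a tiling there is an interpolant.}
Call a probe $w$ in a model of $\Theta$ \emph{safe} if there are no real $x,y$
with $D_3(w,x,w)$ or $D_4(w,x,y,w)$. For a safe $w$, axiom (A8) gives
$G(w,x)\leftrightarrow G^-(x,w)$ for all real $x$ and all $G\in\mathcal G$. By
(A9), all rules then hold for $w$ and all real $x,y$.

Let $Q_0(x):=Z(x)$ and $Q_{n+1}(x):=\exists y\,(S(x,y)\land Q_n(y))$. Cheating at
the number $n$ is described by
\begin{align*}
\gamma_n(x_1):={}&Q_n(x_1)\land\exists x_2\Bigl(V_2(\bar x_{1\ldots2})\land
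 \exists x_3\bigl(V_3(\bar x_{1\ldots3})\land\delta_n\bigr)\Bigr),\quad\text{where}\\
\delta_n:={}&\bigl(D_3(\bar x_{1\ldots3})\land Q_n(x_3)\bigr)\lor
 \exists x_4\bigl(V_4(\bar x_{1\ldots4})\land D_4(\bar x_{1\ldots4})\land Q_n(x_4)\bigr).
\end{align*}
Once their variables are numbered by quantifier depth, the following are fluted
$\sigma$-sentences:
\[
\alpha_n:=\exists x\exists y\,(V_2(x,y)\land O(y)\land\gamma_n(y)),\qquad
\beta_n:=\exists x\exists y\,(V_2(x,y)\land\neg O(y)\land\gamma_n(y)).
\]
In each model of $\Theta$, use (A5) to fix probes $w_0,w_1,\ldots$ with $Z(w_0)$
and $N_0(w_m,w_{m+1})$ for all $m$.

\begin{lemma}\label{lem:safe}
If a model of $\varphi$ falsifies $\alpha_m$ for all $m<n$, then
$w_0,\ldots,w_{n-1}$ are safe and the model falsifies $\beta_n$. The same holds
for $\psi$, with $\alpha$ and $\beta$ exchanged.
\end{lemma}
\begin{proof}
By symmetry we consider only $\varphi$. We show by induction on $m\le n$ that
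\begin{enumerate}
\item[(a)] $Q_m(w_m)$ holds, and $E(w_m,x)$ holds for every real $x$ with $Q_m(x)$;
\item[(b)] if $m>0$, then $w_{m-1}$ is safe and $N_0(w_{m-1},x)$ holds for every
real $x$ with $Q_m(x)$.
\end{enumerate}
The case $m=0$ follows from (A6). Assume (a) for some $m<n$.

Suppose that $w_m$ is not safe, and take a witnessing tuple $(w_m,x,w_m)$ or
$(w_m,x,y,w_m)$. By (A1) and (A2), each of its prefixes of length $j\ge2$
satisfies $V_j$, and $V_2(w_m,w_m)$ holds too. Since $O(w_m)$ and $Q_m(w_m)$ hold,
$\alpha_m$ is true, a contradiction. So $w_m$ is safe.

Safety gives $N_0^-(w_{m+1},w_m)$. By (A6) we get $S(w_{m+1},w_m)$, and hence
$Q_{m+1}(w_{m+1})$. Next, let $x$ be real with $Q_{m+1}(x)$, and choose $y$ with
$S(x,y)$ and $Q_m(y)$. Then $y$ is real by (A1), so $E(w_m,y)$ holds. Rule (R1)
gives $N_0(w_m,x)$. Rule (R2), applied to $w_m,w_{m+1},x$, gives $E(w_{m+1},x)$.
This completes the induction.

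Now suppose that $\beta_n$ is true. Then for some $j\in\{3,4\}$ there is a tuple
$(a_1,\ldots,a_j)$ in $D_j$ whose prefixes satisfy $V_2,\ldots,V_j$, with
$\neg O(a_1)$, $Q_n(a_1)$ and $Q_n(a_j)$. Moreover, $a_1$ is the target of a
$V_2$-edge, so it is real. It is not a probe, because all probes satisfy $O$.
By (A3), all $a_i$ are real and $L(a_i,a_{i+1})$ holds for $i<j$. By (A4), we have
$U_{j-1}(a_j)$ and $n>0$.

From (b) we get $N_0(w_{n-1},a_1)$ and $N_0(w_{n-1},a_j)$. Since $w_{n-1}$ is
safe, applying (R3) along the tuple gives $N_{j-1}(w_{n-1},a_j)$. This
contradicts (A7).
\end{proof}

\begin{lemma}\label{lem:notiling}
If $\N^2$ has no tiling, then $\varphi\models\neg\psi$ has an interpolant.
\end{lemma}
\begin{proof}
By K\H{o}nig's lemma, some square $\{0,\ldots,K\}^2$ has no tiling. We show that
\[
\chi:=\bigvee_{n\le K}\Bigl(\alpha_n\land\bigwedge_{m<n}\neg\beta_m\Bigr)
\]
is an interpolant. Lemma~\ref{lem:safe} for $\psi$ gives $\psi\models\neg\chi$ at
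once.

Consider a model of $\varphi$. If it falsified $\alpha_0,\ldots,\alpha_K$, then
$w_0,\ldots,w_K$ would be safe. By (A7) we could choose tiles $g(i,j)$ with
$T_{g(i,j)}(w_i,w_j)$, and (R4) and (R5) would make $g$ a tiling of the square.
So there is a least $n\le K$ for which $\alpha_n$ is true. By
Lemma~\ref{lem:safe}, all $\beta_m$ with $m\le n$ are false, and thus $\chi$ holds.
\end{proof}

\noindent\textbf{With a tiling there is no interpolant.}
The difficulty is that (A2) forces $V_j$ to hold after a probe, while (A3)
restricts $V_j$ after other elements. The two behaviours must look the same in
the shared signature.

\begin{lemma}\label{lem:tiling}
If $\N^2$ has a tiling $g$, then $\varphi$ and $\psi$ are jointly consistent.
\end{lemma}
\begin{proof}
We first define a structure $\M$. An element consists of numbers
$h_0,\ldots,h_3\in\N$, a truth value for $O$, and one of the following roles:
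\emph{probe}; \emph{carrier} with a threshold in $\{2,3,4,5\}$; or \emph{dummy}
with a threshold in $\{3,4,5\}$. All combinations occur. The predicate $P$ holds
of the probes, and $R$ holds of the probes and carriers. We interpret $L$ as
in~\eqref{eq:meaning}.

Every $1$-tuple is \emph{marked}. For $2\le j\le4$, the tuple $(a_1,\ldots,a_j)$
is marked iff $(a_1,\ldots,a_{j-1})$ is marked and either
\begin{enumerate}
\item[(i)] $a_1$ is a probe, and $a_j$ is real or has threshold at most $j$; or
\item[(ii)] $a_1$ is not a probe, $a_j$ is a carrier with threshold at most $j$,
and $L(a_{j-1},a_j)$ holds.
\end{enumerate}
Note that a marked tuple starting with a non-probe contains no probe. Let $V_j$
consist of the marked $j$-tuples, and interpret the remaining symbols
by~\eqref{eq:meaning}.

We check that $\M\models\Theta$. Axioms (A1)--(A3) follow from (i) and (ii), as no
dummy has threshold $2$. In a marked $j$-tuple starting with a non-probe,
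consecutive entries are $L$-related. Hence $h_{j-1}(a_j)=h_0(a_1)$, which gives
(A4). Axioms (A5)--(A7) follow directly from~\eqref{eq:meaning}, and so do the
rules, for all $w,x,y$. Under the premise of (A8) or (A9) the tuple is marked, so
its first and last entries have the same value. Every $G\in\mathcal G$ depends on
its first argument only through its value, so (A8) and (A9) hold as well.

Obtain $\A$ from $\M$ by deleting the probes that falsify $O$, and $\B$ by
deleting the probes that satisfy $O$. Probes of every value remain, and all
axioms except (A5) are universal. So $\A\models\varphi$ and $\B\models\psi$.

For a tuple $\bar a$ and an element $c$ of $\M$, put
\begin{align*}
I(\bar a)&:=\{j\in\{2,3,4\}\mid\bar a\text{ has a marked suffix of length }j-1\},\\
J(\bar a,c)&:=\{j\in\{2,3,4\}\mid\bar ac\text{ has a marked suffix of length }j\}
\subseteq I(\bar a).
\end{align*}
For $j\in I(\bar a)$, let $s_j$ be the first entry of the suffix of $\bar a$ of
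length $j-1$.

\smallskip\noindent\emph{Claim 1. The set $J(\bar a,c)$ is upward closed in
$I(\bar a)$.}

Let $i\in J(\bar a,c)$ and $i<j\in I(\bar a)$. By (i) or (ii), $c$ is real or has
threshold at most $i$. So if $s_j$ is a probe, then (i) gives $j\in J(\bar a,c)$.
If $s_j$ is not a probe, then neither is $s_i$. In that case (ii) holds for $i$,
and hence also for $j$.

\smallskip\noindent\emph{Claim 2. Every upward closed subset of $I(\bar a)$ equals
$J(\bar a,c)$ for a non-probe $c$, whose value and truth value of $O$ can be
prescribed.}

Write the subset as $\{j\in I(\bar a)\mid j\ge t\}$ with $2\le t\le5$. Give $c$
threshold $t$, and choose $h_1(c),h_2(c),h_3(c)$ so that the last entry of
$\bar a$, if any, is $L$-related to $c$. If no $s_i$ with $i<t$ is a probe, let
$c$ be a carrier. Then (i) and (ii) give the desired set.

Otherwise some $s_i$ with $i<t$ is a probe. Then $t\ge3$, and we let $c$ be a
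dummy. If $s_j$ is a probe, then $j\in J(\bar a,c)$ iff $j\ge t$. If $s_j$ is not
a probe, then $j\notin J(\bar a,c)$. This is as required: the marked suffix
starting at $s_j$ cannot contain the probe $s_i$, so $j<i<t$.

\smallskip
Relate equally long tuples of $\A$ and $\B$ if corresponding entries agree on
their values and on $O$, and corresponding infixes are both marked or both
unmarked. This relation is closed under suffixes, and it preserves colours
by~\eqref{eq:meaning}. Related tuples have the same set $I$, and every non-probe
belongs to both structures. By Claims 1 and 2, every extension on one side can
therefore be matched on the other. So the relation is a $\sigma$-bisimulation.
\end{proof}

Lemmas~\ref{lem:joint}, \ref{lem:notiling} and~\ref{lem:tiling} give
$\Sigma^0_1$-hardness. Membership in $\Sigma^0_1$ follows by enumerating candidate
interpolants. This proves Theorem~\ref{thm:main}(3).

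\begin{corollary}
Interpolant existence for $\Lsuf^4$ remains undecidable for valid entailments,
and over finite structures. No computable function of the input size bounds the
size of a smallest interpolant, when one exists.
\end{corollary}
\begin{proof}
Entailment in $\Lsuf$ is decidable, and by the finite model property it coincides
with entailment over finite structures. This gives the first sentence. A
computable bound would allow us to test all candidate interpolants.
\end{proof}

\subsection{Restoring decidability for two and three variables}\label{sec:upper}

Let $k\in\{2,3\}$, and let $\varphi,\psi\in\Linf^k$ be in normal form. Each type
is over $\sig(\varphi)$ or over $\sig(\psi)$, and is tagged with the corresponding
\emph{side}. A $k$-type is \emph{permitted} if it satisfies the formula $\eta_0$
of its side. A \emph{mosaic} is a set of $(k{-}1)$-types, possibly from both
sides. Given bisimilar models $\A\models\varphi$ and $\B\models\psi$, the mosaic of
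a $(k{-}1)$-tuple is
\[
m(\bar a):=\{\tp(\bar b)\mid\bar b\sim\bar a,\ \bar b\text{ in }\A\text{ or in }\B\}.
\]

\begin{lemma}\label{lem:up2}
Joint consistency for $\Linf^2$ is in \textsc{N2ExpTime}.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be a set of mosaics. A \emph{node} is a pair $(m,t)$ with
$t\in m\in\mathcal M$, and it has the side of $t$. Call $(m,c,m')$ \emph{valid} if
for every $t\in m$ there is a permitted $\tau$ with $\pre(\tau)=t$, $\col(\tau)=c$
and $\suf(\tau)\in m'$. An \emph{option} from $(m,t)$ to $(m',t')$ is a permitted
$\tau$ such that $\pre(\tau)=t$, $\suf(\tau)=t'$ and $(m,\col(\tau),m')$ is valid.
Call $\mathcal M$ \emph{coherent} if
\begin{itemize}
\item some member of $\mathcal M$ contains types of both sides;
\item from every node there is an option to every node of the same side;
\item for every node, each requirement of its side is satisfied by an option
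from that node.
\end{itemize}
A coherent set can be guessed and checked in doubly exponential time. We show
that one exists iff $\varphi$ and $\psi$ are jointly consistent.

Given bisimilar models, take the set of all $m(a)$. Every node has the form
$(m(a),\tp(a))$, and $\tp(a,b)$ is an option from the node of $a$ to that of $b$.
So this set is coherent.

Conversely, let $\mathcal M$ be coherent. The model for each side consists of
numbered copies of the nodes of that side, as many as there are $2$-types. Each
element has the $1$-type of its node. The pair $(a,b)$ receives the $i$-th option
between their nodes, counting cyclically, where $i$ is the number of $b$. Then
every element realises all options from its node, so we obtain models of
$\varphi$ and $\psi$. By the definition of validity, the relation of having the
same mosaic satisfies Lemma~\ref{lem:step}.
\end{proof}

With three variables, mosaics describe pairs. We also need to record which
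mosaics an element sees, and with which colours a pair sees them.

A \emph{row} is a non-empty set $p$ of pairs $(m,t)$, with $t\in m$, in which all
types $t$ have the same prefix. This prefix is the $1$-type of $p$, and it
determines the side of $p$. A \emph{vector} is a set $v$ of pairs $(m,c)$, where
$m$ is a mosaic and $c$ is a colour of triples. For a $2$-type $t$, put
\[
\Ext(t,v,p):=\{(m,\tau)\mid\tau\text{ permitted},\ \pre(\tau)=t,\
(m,\suf(\tau))\in p,\ (m,\col(\tau))\in v\}.
\]
We say that $(t,v,p)$ \emph{fits} if, as $(m,\tau)$ ranges over $\Ext(t,v,p)$,
\begin{itemize}
\item the pairs $(m,\suf(\tau))$ exhaust $p$;
\item the pairs $(m,\col(\tau))$ exhaust $v$;
\item each requirement of the side of $t$ is satisfied by some $\tau$.
\end{itemize}
In this case $\suf(t)$ is the $1$-type of $p$.

Let $\mathcal P$ be a set of rows. A pair $(m,v)$ is \emph{valid} if for every
$t\in m$ there is $p\in\mathcal P$ such that $(t,v,p)$ fits. An \emph{option} from
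$p$ to $p'$ is a triple $(m,t,v)$ such that $(m,t)\in p$, the pair $(m,v)$ is
valid, and $(t,v,p')$ fits. Call $\mathcal P$ \emph{coherent} if
\begin{enumerate}
\item[(a)] some mosaic occurs in rows of $\mathcal P$ of both sides;
\item[(b)] from every row in $\mathcal P$ there is an option to every row in
$\mathcal P$ of the same side;
\item[(c)] for every mosaic $m$ occurring in a row of $\mathcal P$, some pair
$(m,v)$ is valid.
\end{enumerate}

\begin{lemma}\label{lem:up3}
Sentences $\varphi,\psi\in\Linf^3$ in normal form are jointly consistent iff there
is a coherent set of rows. Hence joint consistency for $\Linf^3$ is in
\textsc{N3ExpTime}.
\end{lemma}
\begin{proof}
Given bisimilar models, define within each of them
\begin{align*}
p(a)&:=\{(m(a,b),\tp(a,b))\mid b\text{ arbitrary}\},\\
v(a,b)&:=\{(m(b,c),\col(a,b,c))\mid c\text{ arbitrary}\}.
\end{align*}
Let $\mathcal P$ consist of all the rows $p(a)$. The pairs $(m(b,c),\tp(a,b,c))$
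witness that $(\tp(a,b),v(a,b),p(b))$ fits. Bisimilar pairs have the same vector,
so $(m(a,b),v(a,b))$ is valid. Thus $(m(a,b),\tp(a,b),v(a,b))$ is an option from
$p(a)$ to $p(b)$. This gives (b) and (c). Condition (a) holds because some pair of
$\A$ is bisimilar to a pair of $\B$.

Conversely, let $\mathcal P$ be coherent. The model for each side consists of the
triples $a=(p(a),i(a),j(a))$, where $p(a)\in\mathcal P$ has that side and the two
indices range over a sufficiently long initial segment of $\N$. We assign types
as follows, counting cyclically.
\begin{itemize}
\item The element $a$ has the $1$-type of $p(a)$.
\item The pair $(a,b)$ receives the $i(b)$-th option $(m,t,v)$ from $p(a)$ to
$p(b)$, which exists by (b). Its type is $t$, and we call $v$ its vector.
\item Let $(a,b)$ and $(b,c)$ have options $(m,t,v)$ and $(m',t',v')$. The triple
$(a,b,c)$ receives the $j(c)$-th type $\tau$ with $(m',\tau)\in\Ext(t,v,p(b))$ and
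$\suf(\tau)=t'$. Such types exist because $(m',t')\in p(b)$ and $(t,v,p(b))$ fits.
\end{itemize}
These assignments are compatible with prefixes and suffixes, and all triples
receive permitted types. They also have the following property.
\begin{quote}
$(*)$ Let $(a,b)$ have option $(m,t,v)$, let $(m',\tau)\in\Ext(t,v,p(b))$, and let
$(m',v')$ be valid. Then there is $c$ such that $(a,b,c)$ has type $\tau$ and
$(b,c)$ has vector $v'$.
\end{quote}
Indeed, $(m',\suf(\tau))\in p(b)$, so $\suf(\tau)\in m'$. By validity,
$(m',\suf(\tau),v')$ is an option from $p(b)$ to some $p'\in\mathcal P$. Take $c$
with row $p'$, and choose its indices to select this option and the type $\tau$.

By $(*)$, (c) and the definition of fitting, every requirement has witnesses. So
the two structures are models of $\varphi$ and $\psi$.

We apply Lemma~\ref{lem:step} to the relation of having the same vector. To see
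that it is non-empty, take $m$ from (a) and $v$ from (c). On each side, some row
contains a pair $(m,t)$. By validity, $(m,t,v)$ is an option from that row, and so
$v$ is the vector of a pair on that side.

Now let $(a,b)$ and $(a',b')$ both have vector $v$, and let $c$ be given, where
$(b,c)$ has option $(m',t',v')$. Then $(m',\col(a,b,c))\in v$. Since
$(\tp(a',b'),v,p(b'))$ fits, its set $\Ext$ contains some $(m',\tau)$ with
$\col(\tau)=\col(a,b,c)$. Property $(*)$ gives $c'$ such that $(a',b',c')$ has this
colour and $(b',c')$ has vector $v'$. Hence the models are bisimilar.

Finally, there are exponentially many types, doubly exponentially many mosaics,
and triply exponentially many rows and vectors. So $\mathcal P$ can be guessed and
checked in triply exponential time.
\end{proof}

\subsection{Matching the bound for two variables}\label{sec:two}

In both lower bounds we start from a domino system and a tile $d_0$ given by
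Lemma~\ref{lem:domino}. We choose a number $n\ge2$, polynomial in the input
length, and put $\ell:=2^n$. A \emph{label} is a list of $n$ predicates of the
same arity, read as a number in $\{0,\ldots,\ell-1\}$. Comparison of labels and
successor modulo $\ell$ have quantifier-free definitions of polynomial size.

Here let $\pi:=2^{\ell/2}$. For a machine running in doubly exponential time we
can choose $n$ so that $\pi\ge2T(|w|)$. We identify a point
$c=(c_1,c_2)\in\Z_\pi^2$ with a string of $\ell$ bits, whose $r$-th half lists the
digits of $c_r$, least significant first. A bisimulation class will represent a
point, and each of its elements in the model of $\psi$ will store one bit.

The shared symbols are binary: the predicates $R,D,C,M_1,M_2$ and the labels
$J,K_0,K_1,K_2$. The sentence $\varphi$ has private unary predicates for
\emph{cells}, for their tiles, and $P_i$ for $i\in\Z_5$. It states the following.
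\begin{enumerate}
\item[(B1)] Each $P_i$ is non-empty, and $P_i(x)\land P_{i+1}(y)\to R(x,y)$. All
elements of $P_0$ are cells with tile $d_0$.
\item[(B2)] Each cell has exactly one tile $d$. For $r=1,2$, it has an
$M_r$-successor that is a cell with a tile $d'$ such that $(d,d')\in H_r$.
\item[(B3)] If $x$ and $y$ are cells with different tiles, then $D(x,y)$.
\end{enumerate}
The sentence $\psi$ has a private unary label $\cnt$ and a private unary predicate
$\bit$. It states the following.
\begin{enumerate}
\item[(B4)] $R(x,y)$ implies $\cnt(y)=\cnt(x)+1\bmod\ell$. Each of $D(x,y)$,
$M_1(x,y)$ and $M_2(x,y)$ implies $\cnt(y)=\cnt(x)$.
\item[(B5)] For every $x$ there is $y$ with $J(x,y)=\cnt(x)$, and every such $y$
satisfies $C(x,y)\leftrightarrow\bit(x)$.
\item[(B6)] If $D(x,y)$ and $K_0(x,y)=\cnt(x)$, then $\bit(x)\ne\bit(y)$.
\item[(B7)] Suppose $M_r(x,y)$. If $\cnt(x)$ is position $i\ge0$ of the $r$-th
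half, then $(\bit(x),\bit(y))$ is $(1,0)$ when $i<K_r(x,y)$, and $(0,1)$ when
$i=K_r(x,y)$. In all other cases $\bit(x)=\bit(y)$.
\end{enumerate}

\begin{lemma}\label{lem:low2}
If $\varphi$ and $\psi$ are jointly consistent, then $\N^2$ has a tiling with $d_0$
at the origin. If $\Z_\pi^2$ has such a tiling, then $\varphi$ and $\psi$ have
bisimilar models that also satisfy the same $\FO^2$-sentences over $\sigma$.
\end{lemma}
\begin{proof}
Let $\A\models\varphi$ and $\B\models\psi$ be bisimilar. By (B5), bisimilar elements
of $\B$ with the same counter have the same bit. Call $a\in A$ \emph{full} if for
every $j<\ell$ some $b\in B$ with $b\sim a$ has counter $j$. The bits of these
elements define a point $c(a)\in\Z_\pi^2$.

An element $a_0\in P_0$ lies on a closed $R$-walk of length $5$. Matching this walk
in $\B$ leads from any $b\sim a_0$ to some $b'\sim a_0$ with
$\cnt(b')=\cnt(b)+5\bmod\ell$. Since $5$ is coprime to $\ell$, the element $a_0$ is
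full.

Let $a$ be full and $M_r(a,a')$. Match this edge from elements with all counter
values. All the matching edges have the same label $K_r$. By (B4) and (B7), $a'$ is
full and $c(a')=c(a)+e_r$, with labels $K_r\ge\ell/2$ describing overflow.
Similarly, (B4) and (B6) show that $D$-related full elements have different
points. By (B3), the tile of a full cell therefore depends only on its point. By
(B2), assigning to $(i,j)$ the tile at $c(a_0)+(i,j)$ gives the required tiling.

Conversely, let $g$ tile the torus. For $q\in\{5,\ell\}$, define a
$\sigma$-structure $\M_q$ on $\Z_\pi^2\times\Z_q\times\Z_\ell$. On the pair
$((c,i,u),(c',i',u'))$:
\begin{itemize}
\item $R$ holds iff $i'=i+1$;
\item $D$ holds iff $i'=i$ and $c'\ne c$, and $M_r$ holds iff $i'=i$ and $c'=c+e_r$;
\item $J=u'-u$, and $C$ is bit number $u'-u$ of $c$;
\item $K_0$ is the first position where $c$ and $c'$ differ, or $0$ if $c=c'$;
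\item for $r=1,2$, $K_r$ is the number of consecutive ones at the least significant
end of $c_r$.
\end{itemize}
In $\M_5$, let the cells be the elements $(c,0,u)$, with tile $g(c)$, and put
$P_i:=\{(e_0,i,0)\}$. In $\M_\ell$, give $(c,i,u)$ the counter $i$ and bit number $i$
of $c$. These expansions satisfy (B1)--(B3) and (B4)--(B7), respectively.

Relate elements of the two structures if they have the same first component.
From related elements $(c,i,u)$ and $(c,j,v)$, answer the move
$(c',i+\delta,u+\varepsilon)$ by $(c',j+\delta',v+\varepsilon)$. Here
$\delta'=\delta$ if $\delta\in\{-1,0,1\}$, and $\delta'=2$ otherwise. Both moduli are
at least $4$, so the resulting pairs agree on equality and on all $\sigma$-atoms,
including reversed atoms and loops. This is a winning strategy in the two-pebble
game, and the relation also satisfies Lemma~\ref{lem:step}.
\end{proof}

Lemmas~\ref{lem:domino}, \ref{lem:joint}, \ref{lem:up2} and~\ref{lem:low2} prove
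Theorem~\ref{thm:main}(1).

\begin{proof}[Proof of Theorem~\ref{thm:fo2}]
The upper bound is~\cite[Thm.~1(ii)]{JW}. The sentences $\varphi,\psi$ above belong
to $\FO^2$. If the machine accepts, then the models from Lemma~\ref{lem:low2} rule
out an $\FO^2$-interpolant. If it rejects, then there is a fluted interpolant over
binary symbols. Renaming its variables according to the parity of their indices
gives an equivalent $\FO^2$-sentence.
\end{proof}

\subsection{Matching the bound for three variables}\label{sec:three}

Now let $\nu:=2^{\ell/2}$ and $\pi:=2^\nu-1$. For a machine running in triply
exponential time we can again choose $n$ so that $\pi\ge2T(|w|)$. A coordinate will
be a string of $\nu$ bits, stored on the edges between a cell and $\nu$
\emph{positions}. The model of $\psi$ checks claims that two pairs refer to
different positions. Bisimilarity then copies whole strings from one cell to
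another.

\medskip\noindent\textbf{The sentences.}
The shared symbols are unary $\mathrm{Pos},\mathrm{Cell},\mathrm{Src}$, binary
$\mathrm{Next}$ and $L_d$ for $d\in\Delta$, ternary $\On,E_0,E_1,S_1,S_2$, and ternary
labels $J_0,J_1$. Write $\bar x$ for $\bar x_{1\ldots3}$. The sentence $\psi$ has a
private unary predicate $O$ and private binary labels $s_0,s_1$. For $i=0,1$ it
states:
\begin{align}
&\exists x\,O(x),\qquad O(x_1)\land O(x_2)\land O(x_3)\to
 \On(\bar x)\land\mathrm{Next}(x_2,x_3)\land\mathrm{Src}(x_3),\tag{C1}\\
&\On(\bar x)\land E_i(\bar x)\to s_i(x_2,x_3)=s_i(x_1,x_2),\tag{C2}\\
&\On(\bar x)\land\neg E_i(\bar x)\to s_i(x_2,x_3)=J_i(\bar x)\ne s_i(x_1,x_2).\tag{C3}
\end{align}

All further symbols are private to $\varphi$. This sentence first states
$\On(\bar x)\leftrightarrow\mathrm{Real}(x_3)$. The real elements in $\mathrm{Pos}$,
$\mathrm{Cell}$ and $\mathrm{Src}$ are called \emph{positions} ($z,z'$), \emph{cells}
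($a,b$) and \emph{sources} ($o,o'$). The remaining axioms are relativised
accordingly, with $r\in\{1,2\}$ and with truth values $\varepsilon\in\{0,1\}$.
\begin{enumerate}
\item[(F1)] Each source has exactly one \emph{mode} in $\Z_3$, and
$\mathrm{Next}(o,o')$ implies that the mode of $o'$ is that of $o$ plus one. Each
cell $b$ has unique tiles $d^0(b),d^1(b),d^2(b)$, and $(d^0(b),d^r(b))\in H_r$. Some
cell has $d^0(b)=d_0$.
\item[(F2)] $E_0(a,z,b)$ always holds. Every $z$ has some $z'$ with
$\mathrm{Prev}(z,z')$. The atom $\mathrm{Prev}(z,z')$ implies $E_1(a,z,z')$, and, as
a separate axiom, it implies $E_1(z,z',b)$.
\item[(F3)] $E_0(z',b,z)$ implies $\In_r(z',b)\leftrightarrow\Out_r(b,z)$, and
$E_1(z',b,z)$ implies $\In_r(z',b)\leftrightarrow\Sh_r(b,z)$.
\item[(F4)] Some $z$ satisfies $\mathrm{Top}$, and $\mathrm{Top}(z)$ implies
$F_r(b)\leftrightarrow\Out_r(b,z)$.
\item[(F5)] If $d^0(a)\ne d^0(b)$, then some $W_{r,\varepsilon}(a,b)$ holds. Moreover,
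\begin{align*}
W_{r,\varepsilon}(a,b)&\to\exists z\,(E_0(a,b,z)\land\Out_r(b,z)=\varepsilon),\\
E_0(z,a,b)\land W_{r,\varepsilon}(a,b)&\to\In_r(z,a)\ne\varepsilon.
\end{align*}
\item[(F6)] If $o$ has mode $\mu$, then $L_d(o,b)$ holds iff $d=d^\mu(b)$, and
\[
S_r(o,b,z)=\begin{cases}
\Out_r(b,z)&\text{if }\mu\ne r,\\
\Sh_r(b,z)\oplus(\mathrm{Tap}(z)\land F_r(b))&\text{if }\mu=r.
\end{cases}
\]
\end{enumerate}
Here $\oplus$ is exclusive or. Both sentences are in $\Linf^3$ and have polynomial
size.

\begin{lemma}\label{lem:sound3}
If $\varphi$ and $\psi$ are jointly consistent, then $\N^2$ has a tiling with $d_0$
at the origin.
\end{lemma}
\begin{proof}
Let $\A\models\varphi$ and $\B\models\psi$ be bisimilar. For a pair $(x,y)$ of $\A$,
let $\kappa_i(x,y)$ be the set of values of $s_i$ on the pairs of $\B$ bisimilar to
it. This set is non-empty and invariant under $\sim$. Consider a triple $(x,y,u)$
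of $\A$ with $u$ real, and match it from every pair of $\B$ bisimilar to $(x,y)$. If
$E_i(x,y,u)$ fails, then (C3) puts $J_i(x,y,u)$ in
$\kappa_i(y,u)\setminus\kappa_i(x,y)$. Together with (C2), this gives
\begin{align}
E_i(x,y,u)\ &\Longrightarrow\ \kappa_i(x,y)\subseteq\kappa_i(y,u),\label{eq:k1}\\
\kappa_i(y,u)\subseteq\kappa_i(x,y)\ &\Longrightarrow\ E_i(x,y,u).\label{eq:k2}
\end{align}

\emph{Step I: strings.} For a cell $b$, let $X_r^b$ be the map
$z\mapsto\Out_r(b,z)$ on positions. Fix a position $z_\top$ in $\mathrm{Top}$, and
for every $z$ fix $z^-$ with $\mathrm{Prev}(z,z^-)$. By (F2) and~\eqref{eq:k1}, for
all cells $a,b$,
\begin{equation}\label{eq:k3}
\kappa_0(a,z)\subseteq\kappa_0(z,b),\qquad
\kappa_1(b,z)\subseteq\kappa_1(z,z^-)\subseteq\kappa_1(z^-,b).
\end{equation}
Thus $E_0(z,b,z)$ and $E_1(z^-,b,z)$ hold by~\eqref{eq:k2}. By (F3), we get
$\In_r(z,b)=X_r^b(z)$ and $\Sh_r(b,z)=X_r^b(z^-)$. Define
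\[
f(X)(z):=X(z^-)\oplus(\mathrm{Tap}(z)\land X(z_\top)).
\]
By (F4) and (F6), the map $z\mapsto S_r(o,b,z)$ is $f(X_r^b)$ if $o$ has mode $r$,
and is $X_r^b$ otherwise.

\emph{Step II: strings determine tiles.} Suppose $d^0(a)\ne d^0(b)$, and take
$r,\varepsilon,z$ from (F5). By~\eqref{eq:k1} and~\eqref{eq:k3},
$\kappa_0(a,b)\subseteq\kappa_0(b,z)\subseteq\kappa_0(z,a)$. So $E_0(z,a,b)$ holds
by~\eqref{eq:k2}, and (F5) gives $X_r^a(z)\ne\varepsilon=X_r^b(z)$.

\emph{Step III: neighbours.} Take $u\in B$ satisfying $O$. Start from a pair of $\A$
bisimilar to $(u,u)$, and match the triple $(u,u,u)$ three times. By (C1) and (F1),
we obtain pairwise bisimilar pairs $(y_\mu,o_\mu)$ of $\A$, for $\mu\in\Z_3$, where
$o_\mu$ is a source of mode $\mu$.

Let $b$ be a cell and $\mu\in\{1,2\}$. Choose $b'$ with
$(y_\mu,o_\mu,b)\sim(y_0,o_0,b')$. Then $b'$ is a cell, because $\On$ and
$\mathrm{Cell}$ are shared. The predicates $L_d$ give $d^0(b')=d^\mu(b)$. For a
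position $z$, choose $z'$ with $(o_\mu,b,z)\sim(o_0,b',z')$. Then $z'$ is a position,
and
\[
\kappa_0(b',z')=\kappa_0(b,z)\subseteq\kappa_0(z,b').
\]
Hence $E_0(z,b',z')$ holds, and
\[
X_r^{b'}(z)=\In_r(z,b')=\Out_r(b',z')=S_r(o_0,b',z')=S_r(o_\mu,b,z).
\]
So $b'$ has the strings of $b$, with $f$ applied to the $\mu$-th one.

Let $(X,Y)$ be the strings of a cell with $d^0=d_0$. By Step III, for all $i,j$
some cell has the strings $(f^i(X),f^j(Y))$. By Step II, its tile $d^0$ depends only
on $(i,j)$. By Step III and (F1), these tiles form the required tiling.
\end{proof}

\begin{lemma}\label{lem:compl3}
If $\Z_\pi^2$ has a tiling $g$ with $d_0$ at the origin, then $\varphi$ and $\psi$ are
jointly consistent.
\end{lemma}
\begin{proof}
Choose a primitive polynomial $G(\xi)$ of degree $\nu$ over the two-element field.
For $i\in\Z_\pi$, let $\rho_i\colon\Z_\nu\to\{0,1\}$ list the coefficients of
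$\xi^i\bmod G$. These strings are pairwise distinct, and
\[
\rho_{i+1}(z)=\rho_i(z-1)\oplus(\mathrm{Tap}(z)\land\rho_i(\nu-1)),
\]
where $\mathrm{Tap}(z)$ means that $z\ne0$ and $\xi^z$ occurs in $G$. Also fix
distinct sets $Y_z\subseteq\{0,\ldots,\ell-1\}$ of size $\ell/2$, for $z\in\Z_\nu$.

\emph{Step I: two core structures.} The structures $\M$ and $\M'$ have the same
domain $M$. It is the disjoint union of the positions $\Z_\nu$, the cells
$\Z_\pi^2\times\Z_\nu$, and the sources $\Z_3$. They differ only in $\mathrm{Next}$,
which relates sources $o,o'$ iff $o'=o+1$ in $\M$, and iff $o'=0$ in $\M'$.

Let $a=(c,u)$ and $b=(c',u')$ be cells. If $c=c'$, put $\delta(a,b):=u'$. Otherwise,
let $\delta(a,b)$ be a position at which $\rho_{c_r}$ and $\rho_{c'_r}$ differ for some
$r$. For a source $o$, put $\lambda(o,b):=c'+e_o$. Give every pair two \emph{keys} in
$\Z_\nu$, equal to $0$ except in the following cases:
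\begin{gather*}
\key_0(b,z)=\key_0(z,b)=z,\qquad\key_0(a,b)=\delta(a,b),\\
\key_1(b,z)=\key_1(z,z')=z,\qquad\key_1(z,b)=z+1.
\end{gather*}
Let $\On$ hold everywhere. Let $E_i(x,y,u)$ hold iff $\key_i(x,y)=\key_i(y,u)$. Let
$J_i(x,y,u)$ be $0$ in that case, and otherwise the least element of
$Y_{\key_i(y,u)}\setminus Y_{\key_i(x,y)}$. If $\lambda(o,b)=c$, let $L_d(o,b)$ hold iff
$g(c)=d$, and put $S_r(o,b,z):=\rho_{c_r}(z)$. On tuples of other sorts, $L_d$ and
$S_r$ are false.

We expand $\M$ to satisfy (F1)--(F6), treating all elements as real. The source $o$
has mode $o$, $\mathrm{Prev}$ relates $z$ to $z-1$, and $\mathrm{Top}=\{\nu-1\}$. For
$b=(c,u)$, put $d^\mu(b):=g(c+e_\mu)$ and
\[
\In_r(z,b)=\Out_r(b,z):=\rho_{c_r}(z),\quad
\Sh_r(b,z):=\rho_{c_r}(z-1),\quad F_r(b):=\rho_{c_r}(\nu-1).
\]
Let $W_{r,\varepsilon}(a,b)$ hold iff $\Out_r(b,z)=\varepsilon\ne\Out_r(a,z)$ for
$z=\delta(a,b)$. Axioms (F2), (F3) and (F5) follow by comparing keys. Axiom (F6)
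follows from the recurrence for $\rho$, and (F1) and (F4) hold by definition.

The \emph{kind} of a position is the position itself, and the kind of any other
element is its sort. The \emph{profile} of a pair consists of the kinds of its
entries, together with $\delta$ for two cells, $\lambda$ for a source followed by a
cell, and the truth value of $\mathrm{Next}$ for two sources. We have two facts.
\begin{enumerate}
\item[(a)] The colour of $(x,y,u)$ is determined by the profiles of $(x,y)$ and
$(y,u)$, in the same way in $\M$ and $\M'$.
\item[(b)] The set of profiles of pairs starting at $y$ depends only on the kind of
$y$, and is the same in $\M$ and $\M'$.
\end{enumerate}
Fact (a) holds because profiles determine keys. Fact (b) holds because $\delta$ takes
all values from every cell, while $\lambda$ and $\mathrm{Next}$ take all values from
every source.

\emph{Step II: the models.} Let $\A$ have domain $M\times\{0,1\}$, where the second
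component is the truth value of $\mathrm{Real}$. Pull all other predicates back from
$\M$, except that the ternary ones are false when the last argument is not real.
Then $\A\models\varphi$.

Let $\B$ have domain $M\times\{0,1\}\times\{1,\ldots,\ell/2\}^2$. Pull the keys and the
shared unary and binary predicates back from $\M'$. If $y$ has last components
$(j_0,j_1)$, let $s_i(x,y)$ be the $j_i$-th element of $Y_{\key_i(x,y)}$. Call a triple
\emph{active} if its last entry has second component $1$, and (C2) and (C3) hold on
it for $i=0,1$ when the ternary predicates are pulled back from $\M'$. Interpret the
ternary predicates in this way on active triples, and make them false elsewhere.
Let $O$ consist of the single element $(o,1,1,1)$, where $o$ is the source $0$. Then
$\B\models\psi$.

In both models, every pair $(x,y)$ can be extended by an element $u$ over any given
element of $M$ so that $\On(x,y,u)$ is false, and also so that it is true. Only the
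second assertion for $\B$ needs an argument. If $\key_i(x,y)=\key_i(y,u)$, choose the
index $j_i$ of $u$ so that $s_i(y,u)=s_i(x,y)$. Otherwise choose it so that
$s_i(y,u)=J_i(x,y,u)$. This value lies outside $Y_{\key_i(x,y)}$, so it differs from
$s_i(x,y)$.

Together with (a) and (b), this shows that the relation of having projections with
the same profile satisfies Lemma~\ref{lem:step}. So $\A$ and $\B$ are bisimilar.
\end{proof}

Lemmas~\ref{lem:domino}, \ref{lem:joint}, \ref{lem:up3}, \ref{lem:sound3}
and~\ref{lem:compl3} give Theorem~\ref{thm:main}(2), which completes the proof of
Theorem~\ref{thm:main}.

\section{Conclusions}

We classified interpolant existence in the fluted and forward fragments by the
number of variables. The problem is decidable, with tight bounds, for two and three
variables, and it is undecidable from four variables on. The two-variable
construction also settles the complexity of the problem for $\FO^2$. We leave three
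questions open.
\begin{enumerate}
\item Is interpolant existence undecidable for the adjacent fragment~\cite{BKP}, which
subsumes both $\FO^2$ and $\Linf$? Lemma~\ref{lem:tiling} does not rule out
interpolants in that larger logic.
\item Our undecidability proof uses shared symbols of arity four. What happens if the
shared symbols have arity at most three and the private ones are unrestricted?
\item How large can the smallest interpolants be for inputs with two or three
variables?
\end{enumerate}

\appendix
\section{Appendix: proofs of the routine lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:domino}}

We may assume that the tape is one-way infinite. As in the usual encoding, the upper
edges of a row of tiles spell a configuration, and each row performs one step on the
configuration below it. The tile $d_0$ starts a column of border tiles, which the head
cannot cross. It also starts an initial row, in which dedicated tiles write the
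initial configuration, followed by blanks. A blank tile of this row may be followed by
$d_0$ again. An accepting configuration may be repeated, while any other halting
configuration has no continuation.

We add \emph{reset} tiles, whose horizontal neighbours must also be reset tiles. They
fit above the border, above tape cells without the head, and above the head in an
accepting state. Their upper edges match the lower edges of the initial row.

An accepting run, padded by repetitions and ended by a reset row, tiles every torus of
side at least $2T(|w|)$. Conversely, consider a tiling of $\N^2$ with $d_0$ at the
origin. The strip from the first border column to the next one, if any, describes a
run on $w$. All runs halt, so this strip can be continued forever, or be reset, only
if the run accepts.\qed

\subsection{Proof of Lemma~\ref{lem:step}}

Start from any $\approx$-related pair and extend both tuples, one or more times, by
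elements matched as in the hypothesis. Relate all equally long suffixes of tuples
obtained in this way. The last $k$ entries of the long tuples have the same colour.
Since arities are at most $k$, all their corresponding suffixes do too. An extension
of a suffix is matched by extending the long tuples once more. So this relation is a
$\sigma$-bisimulation.\qed

\subsection{Proof of Lemma~\ref{lem:nf}}

Write $\forall$ as $\neg\exists\neg$, and repeatedly remove an innermost quantified
subformula $\exists x_{j+1}\eta$. If $j\ge1$, replace it by a fresh atom
$F(\bar x_{1\ldots j})$ and add the conjuncts
\[
\forall\bar x_{1\ldots j+1}\,(\eta\to F(\bar x_{1\ldots j})),\qquad
\forall\bar x_{1\ldots j}\exists x_{j+1}\,(F(\bar x_{1\ldots j})\to\eta).
\]
If $j=0$, replace it by $F(x_1)$ and add the corresponding conjuncts for
$\exists x_2\,\eta(x_2)$. They make $F$ constant, with the right truth value. What
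remains of $\varphi$ at the end is quantifier-free, and we close it universally. Shift
the indices in each conjunct so that its last variable is $x_k$, add vacuous universal
quantifiers, and merge the universal conjuncts. This gives a conservative extension in
normal form.

To obtain a fluted sentence, replace each atom $G(x_i,\ldots,x_j)$ with $j<k$ by a
fresh atom $G'(x_i,\ldots,x_k)$. If $G$ and $G'$ have arities $a$ and $b$, add the
fluted conjunct
\[
\forall\bar x_{1\ldots a}\,\bigl(G(\bar x_{1\ldots a})\to
\forall x_{a+1}\ldots\forall x_b\,G'(\bar x_{1\ldots b})\bigr),
\]
and the same conjunct with both atoms negated. The result is a conservative extension
in $\Lsuf^k$.\qed

\end{document}
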